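\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\cw}{cw}

\title{The Diameter of Tangled Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tangled path $P_{n,q}$ is the union of two paths on the same $n$ vertices, the second of which visits the vertices in the order given by a Mallows$(q)$ permutation. It is a path when $q=0$ and an expander when $q=1$. Enright, Meeks, Pettersson and Sylvester, who introduced this graph, left open its diameter between the two extremes, as well as a logarithmic gap in their bounds on its treewidth.

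We prove that, whenever $q\to1$, the diameter is asymptotic in probability to the maximum over $\theta\in[0,1)$ of $(\theta n(1-q)+\log n)/\log(1+2\pi\theta/\sin\pi\theta)$. When $n(1-q)\geq(\log n)^7$ we find two further terms. They are the corrections that Brunet, Derrida, Mueller and Munier predicted for the speed of a noisy front. We also determine the order of the treewidth and of the cutwidth for every $q$. The main tool is the threshold process, which Addario-Berry and Corsini used to find the height of Mallows trees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\sigma$ be a permutation of $[n]=\{1,\ldots,n\}$. The \emph{points} of $\sigma$ are the pairs $(i,\sigma(i))$, and we say that the point $(i,j)$ lies on \emph{row} $i$ and on \emph{column} $j$. Join two points by an edge if they lie on consecutive rows or on consecutive columns. The resulting graph is a union of two Hamiltonian paths, so it is connected and has maximum degree at most four. We write $\dist(i,i')$ for the graph distance between the points on rows $i$ and $i'$.

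For $q\in(0,1]$, the Mallows distribution \cite{Mallows} gives $\sigma$ a probability proportional to $q^{\Inv(\sigma)}$, where $\Inv(\sigma)$ counts the pairs $i<i'$ with $\sigma(i)>\sigma(i')$. When $\sigma$ has this law, the above graph is the \emph{tangled path} $P_{n,q}$ of Enright, Meeks, Pettersson and Sylvester \cite{EMPS}. (Naming each point after its column gives their description: the vertex set is $[n]$, and the edges are the pairs $\{i,i+1\}$ and $\{\sigma(i),\sigma(i+1)\}$.) Its diameter is linear when $q$ stays away from $1$, and logarithmic when $q=1$. The subject of this article is what happens in between.

For $\theta\in[0,1)$ and $x,y\geq0$, set
\begin{align*}
\Lambda(\theta)=\log\left(1+\frac{2\pi\theta}{\sin\pi\theta}\right)\qquad\text{and}\qquad D(x,y)=\max_{0\leq\theta<1}\frac{\theta x+y}{\Lambda(\theta)}\,,
\end{align*}
where $\Lambda(0)=\log3$. The function $\Lambda$ is strictly convex and tends to infinity at $1$, so $\Lambda(\theta)/\theta$ has a unique minimizer $\gamma\approx0.657$. We let
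\begin{align*}
v=\frac{\Lambda(\gamma)}{\gamma}=\Lambda'(\gamma)\approx2.646\qquad\text{and}\qquad\chi=\frac{\pi^2\gamma\Lambda''(\gamma)}{2}\,.
\end{align*}
Our first result holds however slowly or quickly $q$ approaches $1$.

\begin{thm}\label{thm:first}
For any $(0,1]$-valued sequence $(q_n)_{n\geq1}$ with $q_n\to1$,
\begin{align*}
\frac{\diam(P_{n,q_n})}{D\big(n(1-q_n),\log n\big)}\longrightarrow1
\end{align*}
in probability.
\end{thm}

Note that $\max(x/v,y/\log3)\leq D(x,y)\leq x/v+y/\log3$. The diameter is therefore asymptotic to $\log_3n$ when $n(1-q_n)=o(\log n)$, and to $n(1-q_n)/v$ when $n(1-q_n)/\log n\to\infty$. Together with the linear bound for $q$ away from $1$, whose proof we recall in Section~\ref{sec:conclusion}, this shows that the diameter has order $n(1-q)+\log n$ for every $q$.

In the second regime, $n(1-q_n)/\diam(P_{n,q_n})$ is the speed at which a growing ball sweeps through the graph. It approaches $v$ very slowly, and the next theorem describes how.

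\begin{thm}\label{thm:third}
Suppose that $q_n\to1$ and $n(1-q_n)\geq(\log n)^7$, and let $\lambda_n=\log\frac{1}{1-q_n}$. Then, with probability tending to one,
\begin{align*}
\frac{n(1-q_n)}{\diam(P_{n,q_n})}=v-\frac{\chi}{\lambda_n^2}+\frac{6\chi\log\lambda_n}{\lambda_n^3}+O\left(\frac{\log\log\lambda_n}{\lambda_n^3}\right).
\end{align*}
\end{thm}

Our last result concerns the treewidth $\tw$ and the cutwidth $\cw$. Recall that the cutwidth is the least $k$ for which the vertices can be ordered so that at most $k$ edges leave each initial segment.

\begin{thm}\label{thm:width}
There are absolute constants $c,C>0$ such that, for any $(0,1]$-valued sequence $(q_n)_{n\geq1}$, with probability tending to one,
\begin{align*}
cw_n\leq\tw(P_{n,q_n})\leq\cw(P_{n,q_n})\leq Cw_n\,,\quad\text{where}\quad w_n=\min\left\{n,\ 1+\frac{1}{\log(1/q_n)}+\sqrt{\frac{\log n}{\log(1/q_n)}}\right\}.
\end{align*}
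\end{thm}

After a discussion of earlier work and some notation, the rest of this section states the propositions on which the theorems rest. Section~\ref{sec:introThreshold} explains how the threshold process controls a partly revealed permutation. Section~\ref{sec:introBRW} relates distances of logarithmic order to a branching random walk, and Section~\ref{sec:introLong} turns to longer distances.

\subsection{Related work}

The closest work is \cite{EMPS}. It shows that $P_{n,q}$ is an expander when $1-q$ is at most a small multiple of $1/n$, and that its diameter is linear when $q$ is bounded away from $1$. It also finds the threshold for having a separator of size one, and determines the treewidth and cutwidth up to logarithmic factors. We know of no later improvement of these bounds. The new part of Theorem~\ref{thm:width} is the upper bound; we include a short proof of the lower bound, along the lines of \cite{EMPS}, for completeness. The treewidth of the graph of a permutation also matters in pattern matching \cite{AR}.

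Our approach comes from the work of Addario-Berry and Corsini \cite{AC}, who showed that the binary search tree of a Mallows permutation has height asymptotic to $n(1-q)+c^*\log n$, where $c^*$ is Devroye's constant. They compare the tree, at scale $1/(1-q)$, with a branching random walk. To join the linear and logarithmic contributions, they compute the exact law of a \emph{threshold process}, which counts the early entries of the permutation that exceed a given value. A tangled path has no recursive structure, and a path in it reads the entries of $\sigma$ in no particular order. We show that the threshold process nevertheless gives a comparison with a branching random walk.

The $q$-hypergeometric law of this process also appears in work of Starr and Walters \cite{SW}, and its diagonal is the arc chain of Gladkich and Peled \cite{GP}. The logistic density below is a limiting case of the density found by Starr \cite{Starr}. The asymptotic independence of a bounded number of entries, for bounded $n(1-q)$, was proved by Mukherjee \cite{Muk}. See \cite{BFW} for a recent survey of such limits.

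Growing two balls until they must meet is the classical way to bound the diameter of a sparse random graph \cite{BC,BF}. Theorem~\ref{thm:third} belongs to a different subject. Brunet and Derrida \cite{BD} predicted that a front which saturates at $N$ particles per unit length is slowed down by a term of order $(\log N)^{-2}$. With Mueller and Munier \cite{BDMM}, they predicted that the next term is obtained by replacing $\log N$ with $\log N+3\log\log N$. The first correction was proved by B\'erard and Gou\'er\'e \cite{BG1} for branching random walks with selection. Mueller, Mytnik and Quastel \cite{MMQ} proved it for the noisy Fisher--KPP equation, with an error of the order of the second correction. For branching Brownian motion with absorption or selection, the term $3\log\log N$ appears in the work of Berestycki, Berestycki and Schweinsberg \cite{BBS} and of Maillard \cite{Mai}. Theorem~\ref{thm:third} confirms both predictions for the tangled path, with $N=1/(1-q)$. In Section~\ref{sec:long} we borrow three ideas: the union bound over starting points of fast paths from \cite{BG1}, sub- and supersolutions made from complex exponentials from \cite{BG2}, and the choice of strip and weight function from \cite{BBS}.

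\subsection{Notation}

We usually drop the subscript from $q_n$, and write
\begin{align*}
\beta=\log(1/q)\,,\qquad M=\min(n,1/\beta)\,,\qquad\lambda=\log M\,,\qquad b=n/M\,.
\end{align*}
A \emph{line} is a row or a column, and the \emph{position} of a line with index $i$ is $i/M\in(0,b]$. In all statements about distances we assume, unless we say otherwise, that $q\to1$, so that $M\to\infty$, and that $n$ is large. An event holds \emph{with high probability} if its probability tends to one. It holds \emph{with overwhelming probability} if it fails with probability $O(M^{-A})$ for every fixed $A$.

The letters $c$ and $C$ denote positive constants whose values may change, and $f\asymp g$ means $cg\leq f\leq Cg$. We write $\lfloor x\rceil$ for the integer nearest to $x$. The letter $\xi$ denotes a logistic random variable; its density $\psi$ and its Laplace transform are
\begin{align*}
\psi(x)=\frac{e^{-x}}{(1+e^{-x})^2}\asymp e^{-|x|}\qquad\text{and}\qquad\E e^{z\xi}=\frac{\pi z}{\sin\pi z}\quad(|\operatorname{Re}z|<1)\,.
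\end{align*}
Note that $\log\psi$ is $1$-Lipschitz.

We use three standard properties of a Mallows permutation $\sigma$; see \cite[Section 2]{BP}. Its inverse has the same law, so rows and columns play symmetric roles. Given $\sigma(1),\ldots,\sigma(a)$, the relative order of the other entries is a Mallows permutation of $[n-a]$. Finally, the relative orders of $\sigma$ on disjoint intervals of rows are independent Mallows permutations.

\subsection{The threshold process}\label{sec:introThreshold}

For $0\leq a,a'\leq n$, let
\begin{align*}
N(a,a')=\big|\{i\leq a:\sigma(i)>a'\}\big|\,.
\end{align*}
This is the threshold process of \cite[Section 4]{AC}, defined here for the finite permutation. Its exact law gives Gaussian tails, uniformly in all parameters.

\begin{prop}\label{prop:threshold}
Let $q\in(0,1)$ and let $h_0$ be a mode of $N(a,a')$. Then, for all integers $k\geq1$,
\begin{align*}
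\p\big(|N(a,a')-h_0|\geq k\big)\leq2q^{k(k-1)}\,.
\end{align*}
Moreover, if $a'\geq a$, then $h_0\leq1+(\log2)/\beta$.
\end{prop}

This is already enough for the upper bound in Theorem~\ref{thm:width}. To study distances, we need the law of one entry of $\sigma$ given many others. Let $S\subset[n]^2$ have at most one element on each line, and write $S\subset\sigma$ if all its elements are points of $\sigma$. Call a line \emph{free} if it contains no element of $S$. Conditioning on $S\subset\sigma$ tilts the law of the remaining points by a sum of values of the threshold process, and this leads to the following estimate. We write $p_n(i,j)=\p(\sigma(i)=j)$.

\begin{prop}\label{prop:decouple}
Let $\beta\leq1$ and $|S|=k$. Let row $i$ and column $j$ be free, with ranks $i'$ and $j'$ among the free rows and the free columns. Then
\begin{align*}
\p\big(\sigma(i)=j\,\big|\,S\subset\sigma\big)=e^{O(\beta k)}\,p_{n-k}(i',j')\,,
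\end{align*}
with an absolute implied constant.
\end{prop}

\begin{cor}\label{cor:kernel}
Let $\beta\leq1$ and $|S|=k\leq M/2$, and let row $i$ and column $j$ be free. Then
\begin{align}\label{eq:crude}
\p\big(\sigma(i)=j\,\big|\,S\subset\sigma\big)\asymp\frac{1}{M}e^{-|i-j|/M}\,.
\end{align}
If, in addition, both lines have positions in $[K,b-K]$ for some $K\geq4$, then
\begin{align}\label{eq:bulk}
\p\big(\sigma(i)=j\,\big|\,S\subset\sigma\big)=\left(1+O\left(\frac{k}{M}+e^{-K}+\frac{1}{\sqrt M}\right)\right)\frac{1}{M}\psi\left(\frac{j-i}{M}\right).
\end{align}
\end{cor}

These three statements are proved in Section~\ref{sec:threshold}. We apply them while revealing points one at a time, each time choosing the next line on the basis of the earlier points and of independent randomness. Given such a history, the law of $\sigma$ is its law given $S\subset\sigma$, where $S$ is the set of revealed points.

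\subsection{Tangled paths and branching random walks}\label{sec:introBRW}

A \emph{particle} is a line together with a direction $e\in\{-1,+1\}$. If $\sigma(i)=j$, then the particle $(\text{row }i,e)$ has a \emph{straight child} $(\text{row }i+e,e)$ and two \emph{crossing children} $(\text{column }j+1,+1)$ and $(\text{column }j-1,-1)$, provided these lines exist. The children of a column particle are defined symmetrically. The point on the line of a particle is adjacent to the points on the lines of its children.

A \emph{lineage} is a sequence of particles, each a child of the previous one, whose lines carry distinct points. A self-avoiding path $u_0,\ldots,u_d$ gives a lineage of $d$ particles. Indeed, if the $r$-th edge joins consecutive rows, record the row of $u_r$ and the direction of the move; otherwise record the column of $u_r$ and the direction of the move.

By \eqref{eq:bulk}, the positions of the descendants of a particle resemble the following branching random walk, which we call the \emph{ideal walk}. An individual at $x$ has three children, at $x$, $x+\xi$ and $x+\xi$, where each individual has its own independent copy of $\xi$. For this walk, $e^{\Lambda(\theta)}=1+2\E e^{\theta\xi}$ is the Laplace transform of the first generation. Generation $r$ has on average $e^{rh(s)+o(r)}$ members near $rs$, where
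\begin{align*}
h(s)=\inf_{0\leq\theta<1}\big(\Lambda(\theta)-\theta|s|\big)\,.
\end{align*}
Heuristically, two balls of radius $d/2$ whose centres have positions $x$ apart meet once each has $\sqrt M$ particles near the midpoint. This requires $dh(x/d)\geq\lambda$, which is the same as $d\geq D(x,\lambda)$. The next two propositions, proved in Section~\ref{sec:short}, make this precise.

\begin{prop}\label{prop:shortLower}
Suppose that $b/\lambda\to x\in[0,\infty)$, and fix $\varepsilon>0$. With high probability, $\diam(P_{n,q})\geq(1-\varepsilon)D(x,1)\lambda$.
\end{prop}

\begin{prop}\label{prop:shortUpper}
Fix $x>0$ and $\varepsilon>0$. Uniformly over rows $i,i'$ with $|i-i'|\leq x\lambda M$, with overwhelming probability, $\dist(i,i')\leq(1+\varepsilon)D(x,1)\lambda$.
\end{prop}

\subsection{Long distances}\label{sec:introLong}

There are only about $M$ points per unit of position, so a ball cannot follow the ideal walk for long. Its leading edge behaves instead like the ideal walk killed outside a moving strip. For large $L$, Lemma~\ref{lem:root} defines the critical speed $s_L$ for a strip of width $L$, and shows that
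\begin{align}\label{eq:sL}
s_L=v-\frac{\chi}{(\gamma L)^2}+O(L^{-4})\,.
\end{align}
The correct width satisfies $e^{\gamma L}\approx M\lambda^3$, for two matching reasons. On the one hand, a path that gains ground on a line of slope $s_L$ has many starting points from which it never falls behind that slope. Each particle is such a starting point with probability of order at most $e^{-\gamma L}$, so the gain per step is $O(Me^{-\gamma L})$. This gives the lower bound on the diameter.

\begin{prop}\label{prop:longLower}
Suppose that $b/\lambda\to\infty$, and let $\gamma L=\lambda+3\log\lambda$. With high probability,
\begin{align*}
(s_L+L^{-3})\diam(P_{n,q})\geq b-C\lambda-\frac{b\log\log\lambda}{\lambda^3}\,.
\end{align*}
\end{prop}

On the other hand, a population in the strip can sustain itself with little more than $e^{\gamma L}/L^3$ members. If this number is somewhat smaller than $M$, then the population fits in the graph.

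\begin{prop}\label{prop:front}
Let $K=(100/\gamma)\log\lambda$, $\gamma L=\lambda+3\log\lambda-11\log K$, $s=s_L$ and $T=\lceil\lambda^4\rceil$. Suppose that $[x_0,x_0+sT+L]\subset[\lambda,b-\lambda]$. With probability $1-O(\lambda^{-10})$, there are rows $i$ and $i'$, with positions within $C\lambda$ of $x_0$ and $x_0+sT$ respectively, such that $\dist(i,i')\leq T$.
\end{prop}

We prove these two propositions in Sections~\ref{sec:longLower} and~\ref{sec:front}, and deduce Theorems~\ref{thm:first} and~\ref{thm:third} in Section~\ref{sec:conclusion}. The computations that involve only the ideal walk are in Appendix~\ref{app:strip}.

\section{The threshold process}\label{sec:threshold}

We write $Z_n=\sum_\sigma q^{\Inv(\sigma)}=\prod_{k\leq n}\frac{1-q^k}{1-q}$ and $\binom nk_q=Z_n/(Z_kZ_{n-k})$. Proposition~\ref{prop:decouple} and Corollary~\ref{cor:kernel} are immediate when $q=1$, so we take $q<1$ in their proofs.

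\subsection{Concentration}

\begin{proof}[Proof of Proposition~\ref{prop:threshold}]
The set $\sigma([a])$ equals a given set $A$ of size $a$ with probability proportional to $q^{|\{(x,y):x\in A,\,y\notin A,\,x>y\}|}$, and these weights sum to $\binom na_q$. If $A$ has $h$ elements above $a'$, then $h(a'-a+h)$ of the pairs in the exponent satisfy $y\leq a'<x$. Summing separately over the parts of $A$ on either side of $a'$, we get
\begin{align*}
\p\big(N(a,a')=h\big)=q^{h(a'-a+h)}\binom{a'}{a-h}_q\binom{n-a'}{h}_q\Big/\binom na_q\,.
\end{align*}
The support is an interval, and for $h$ in it,
\begin{align}\label{eq:ratio}
r(h):=\frac{\p(N(a,a')=h+1)}{\p(N(a,a')=h)}=q^{2h+1+a'-a}\,\frac{(1-q^{a-h})(1-q^{n-a'-h})}{(1-q^{h+1})(1-q^{a'-a+h+1})}\,.
\end{align}
The fraction decreases with $h$, so $r(h+1)\leq q^2r(h)$. Since $r(h_0)\leq1$, for every $h\geq h_0$ we have $\p(N=h+k)\leq q^{k(k-1)}\p(N=h)$. Summing over $h\geq h_0$ bounds the upper tail, and the lower tail is symmetric.

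If $a'\geq a$ and $q^h\leq1/2$, then $r(h)\leq q^{2h+1}/(1-q^{h+1})^2<1$. As $h_0=0$ or $r(h_0-1)\geq1$, this proves the last claim.
\end{proof}

When $\beta\leq1$, the proposition gives $\p(|N-h_0|\geq x)\leq Ce^{-\beta x^2/2}$ for all $x\geq0$. By the usual equivalence between sub-Gaussian tail bounds and exponential moment bounds,
\begin{align}\label{eq:subg}
|\E N-h_0|\leq C\beta^{-1/2}\qquad\text{and}\qquad\E e^{t(N-\E N)}\leq e^{Ct^2/\beta}\quad(t\in\R)\,.
\end{align}

\subsection{Conditioning on many entries}

For a permutation $\tau$ with threshold process $N_\tau$, let
\begin{align*}
I_\tau(a,a')=\big|\{i\leq a:\tau(i)>a'\}\big|+\big|\{i>a:\tau(i)\leq a'\}\big|=2N_\tau(a,a')+a'-a\,.
\end{align*}
This is the number of inversions created by inserting a point just after row $a$ and column $a'$. It is at least $|a-a'|$, and it changes by one when $a$ or $a'$ changes by one. Deleting the lines of a set $S$ of size $k$ is a bijection from the permutations containing $S$ to the permutations of $[n-k]$. Hence
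\begin{align}\label{eq:insert}
\p(S\subset\sigma)=\frac{Z_{n-k}}{Z_n}\,q^{\Inv(S)}\,\E\left[q^{\sum_{u\in S}I_\tau(a_u,a_u')}\right].
\end{align}
Here $\tau$ is a Mallows permutation of $[n-k]$, $\Inv(S)$ counts the inversions within $S$, and $a_u$ and $a'_u$ count the free rows and the free columns that precede $u$.

\begin{proof}[Proof of Proposition~\ref{prop:decouple}]
We may assume that $k\geq1$. Fix $i$ and apply \eqref{eq:insert} to $S\cup\{(i,j)\}$, so that $\tau$ has size $n-k-1$. As $j$ varies, the number of inversions of this set varies by at most $k$. For $u\in S$, the number $a_u$ does not vary and $a'_u$ varies by at most one. Freeze these numbers at their values for one choice of $j$, and set
\begin{align*}
Y=-\beta\sum_{u\in S}\big(I_\tau(a_u,a'_u)-\E I_\tau(a_u,a'_u)\big)\,,\qquad I_j=I_\tau(i'-1,j'-1)\,,\qquad X_j=-\beta(I_j-\E I_j)\,.
\end{align*}
Up to a factor that does not depend on $j$, the conditional probability in the statement is then $e^{O(\beta k)}q^{\E I_j}\,\E e^{Y+X_j}$.

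Let $\Phi(t)=\log\E e^{Y+tX_j}$. Jensen's inequality gives $\Phi\geq0$, while H\"older's inequality and \eqref{eq:subg} give $\Phi(t)\leq C\beta(k+|t|)^2$. Since $\Phi$ is convex,
\begin{align*}
-C\beta k\leq\frac{\Phi(0)-\Phi(-k)}{k}\leq\Phi(1)-\Phi(0)\leq\frac{\Phi(k)-\Phi(0)}{k}\leq C\beta k\,.
\end{align*}
The value $\Phi(0)$ does not depend on $j$, so the conditional probability is proportional to $e^{O(\beta k)}q^{\E I_j}$. By \eqref{eq:insert} for a single point and \eqref{eq:subg}, $p_{n-k}(i',j')$ is proportional to $\E q^{I_j}=e^{O(\beta)}q^{\E I_j}$. Both probabilities sum to one over the free columns $j$, and the result follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kernel}]
We have $|i-i'|,|j-j'|\leq k\leq M/2$ and $\beta k\leq k/M$. By Proposition~\ref{prop:decouple}, it thus suffices to treat $k=0$ and $K\geq3$. In this case, with $\tau$ of size $n-1$,
\begin{align}\label{eq:onepoint}
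p_n(i,j)=\frac{1-q}{1-q^n}\,\E q^{I_\tau(i-1,j-1)}=\frac{1-q}{1-q^n}\,e^{O(\beta)}q^{\E I_\tau(i-1,j-1)}\,.
\end{align}
The first factor has order $1/M$. Moreover,
\begin{align*}
|i-j|\leq\E I_\tau(i-1,j-1)\leq|i-j|+2\E N_\tau(i-1,i-1)\leq|i-j|+C/\beta\,.
\end{align*}
Since $q^{|i-j|}\asymp e^{-|i-j|/M}$, this proves \eqref{eq:crude}.

In the setting of \eqref{eq:bulk} we have $M=1/\beta$. We may assume that $j\geq i$ and, by \eqref{eq:crude}, that $\beta+e^{-K}$ is small. Let $h_0\leq1+(\log2)/\beta$ be a mode of $N_\tau(i-1,j-1)$, and put $y=q^{h_0}$ and $z=q^{h_0+j-i}$. For $h\leq h_0$, the numerator of the last fraction in \eqref{eq:ratio} is $1-O(e^{-K})$. The inequality $r(h_0)\leq1$ therefore gives $yz\leq(1-y)(1-z)+O(\beta+e^{-K})$, that is, $y+z\leq1+O(\beta+e^{-K})$. Likewise $r(h_0-1)\geq1$ gives $y+z\geq1-O(\beta)$, which is also true if $h_0=0$. As $z/y=e^{-(j-i)/M}$, we conclude that
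\begin{align*}
q^{2h_0+j-i}=yz=\big(1+O(\beta+e^{-K})\big)\,\psi\big((j-i)/M\big)\,.
\end{align*}
By \eqref{eq:subg}, $\E I_\tau(i-1,j-1)=2h_0+j-i+O(\beta^{-1/2})$. Substituting in \eqref{eq:onepoint} proves \eqref{eq:bulk}.
\end{proof}

\subsection{Treewidth and cutwidth}

We use three classical facts; see \cite{Bod}. Treewidth is at most cutwidth. It does not increase under taking minors. From a graph with $m$ vertices and treewidth $k$, one can remove at most $k+1$ vertices so that the rest splits into two sets of size at most $2m/3$ with no edge between them.

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Order the points by row, and consider the edges leaving the first $a$ of them. One of these joins rows $a$ and $a+1$. The others correspond to pairs $\{j,j+1\}$ with exactly one element in $\sigma([a])$. This set differs from $[a]$ in $2N(a,a)$ elements, so
\begin{align*}
\cw(P_{n,q})\leq2+4\max_aN(a,a)\,.
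\end{align*}
The right side is always $O(n)$. For $q<1$, Proposition~\ref{prop:threshold} with $k=1+\lceil\sqrt{2\log n/\beta}\rceil$ and a union bound over $a$ complete the upper bound.

For the lower bound, first consider a uniform permutation of $[m]$, and let $\varepsilon$ be a small constant. If its graph has treewidth at most $\varepsilon m-1$, then some set of between $m/4$ and $3m/4$ points is left by at most $4\varepsilon m$ edges. For $m$ at least some constant $m_0$, there are at most $2\sum_{l\leq4\varepsilon m}\binom ml\leq e^{m/10}$ choices for the rows of such a set, and as many for its columns. The permutation maps the chosen rows onto the chosen columns with probability at most $2^{-m/2}$. So the treewidth exceeds $\varepsilon m-1$ with probability at least $1-e^{-m/10}$.

The Mallows law on permutations of $[m]$ has density between $e^{-\beta m^2/2}$ and $e^{\beta m^2/2}$ with respect to the uniform law. Also, the graph of the relative order of $\sigma$ on $m$ consecutive rows is a minor of $P_{n,q}$: keep the path through all columns and the path through these rows, and contract edges of the former to remove the other points.

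If $1/\beta\geq\log n$, take $m=\min(n,\lfloor1/(10\beta)\rfloor)\asymp w_n$. The first $m$ rows give treewidth at least $\varepsilon m-1$ with probability at least $1-e^{-m/20}$. If $1/\beta<\log n$, take $m=\lfloor\sqrt{\log n/\beta}\rfloor\leq\log n$, so that $w_n\asymp m+1$. For $m<m_0$ the bound $\tw\geq1$ suffices. Otherwise, $\lfloor n/m\rfloor$ disjoint intervals of rows independently give treewidth at least $\varepsilon m-1$, each with probability at least $n^{-1/2}/2$. With high probability one of them does so.
\end{proof}

\section{Short distances}\label{sec:short}

\subsection{Lower bound}

A lineage is determined by its first particle and by the choice of one of three children at each step. Once these are fixed, we can follow it by revealing one point at a time, abandoning it if we reach a line that is not free. Corollary~\ref{cor:kernel} applies at each step, and this is how we compute first moments.

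\begin{proof}[Proof of Proposition~\ref{prop:shortLower}]
A ball of radius $d$ has at most $2\cdot3^d$ points, which settles the case $x=0$. Let $x>0$, fix $\theta\in(0,1)$, and put $K=\sqrt\lambda$ and
\begin{align*}
F(y)=e^{\theta\min(y,b-K)}+e^{2\theta K}\,.
\end{align*}
Consider a particle on a free line at position $y$, when at most $\lambda^2$ points have been revealed. We claim that the expected sum of $F$ over the positions of its children is at most $(e^{\Lambda(\theta)}+o(1))F(y)$. Recall that $e^{\Lambda(\theta)}\geq3$. For $y\geq b-K$, the claim holds because $F(y)$ is the maximum of $F$. For $K\leq y\leq b-K$, it follows from \eqref{eq:bulk} for displacements up to $K/2$ and from \eqref{eq:crude} for larger ones. For $y\leq K$, the first term of $F$ contributes $O(e^{\theta K})=o(F(y))$ by \eqref{eq:crude}, and the second contributes at most $3F(y)$.

Let $A$ be the set of points whose two lines have positions at most $K$, and $A'$ the set of points whose two lines have positions at least $b-K$. By Proposition~\ref{prop:threshold}, both sets have at least $M$ elements with high probability. A path from $A$ to $A'$ gives a lineage that starts with one of $O(KM)$ particles, for which $F\leq2e^{2\theta K}$, and ends with a particle for which $F\geq e^{\theta(b-K)}$. The lineage determines both ends of the path. So, for $d=O(\lambda)$, the expected number of pairs in $A\times A'$ at distance at most $d$ is at most
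\begin{align*}
CKMd\,e^{3\theta K-\theta b}\big(e^{\Lambda(\theta)}+o(1)\big)^d=M\exp\big(d\Lambda(\theta)-\theta x\lambda+o(\lambda)\big)\,.
\end{align*}
This is $o(M^2)$ when $d=(1-\varepsilon/2)(\theta x+1)\lambda/\Lambda(\theta)$. With high probability some pair is then at distance more than $d$, and we conclude by optimizing over $\theta$.
\end{proof}

\subsection{An exploration process}\label{sec:explore}

Both of our upper bounds use the following procedure. It maintains a set of revealed points and a set of \emph{living} particles, each of which owns a \emph{track}. For the particle $(\text{row }i,e)$, the track of length $k$ consists of the rows $i,i+e,\ldots,i+(k-1)e$, and similarly for columns. At all times, the tracks are disjoint and consist of free lines. One \emph{step} processes a living particle, say on row $i$, as follows.
\begin{enumerate}
\item Reveal the point $(i,j)$ on row $i$. If column $j$ lies on a track, then the owner of that track is \emph{killed}.
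\item Replace the particle by its straight child, which inherits the rest of the track. If nothing is left of the track, drop this child.
\item For a prescribed length $k$, call $j$ \emph{admissible} if, before the step, the columns $j-k,\ldots,j+k$ existed, were free and lay on no track. In that case the two crossing children become living, with tracks of length $k$.
\end{enumerate}
We may discard particles or shorten tracks at any time. A \emph{generation} processes, one after the other, the particles that are living at its start, skipping those that are removed before their turn.

For the rest of Section~\ref{sec:short}, the prescribed length is $\lceil\lambda^2\rceil$. We will run $O(\lambda)$ generations, so these tracks are never used up, and we will reveal at most $M^{0.9}$ points. At most $C\lambda^2M^{0.9}$ values of $j$ are then inadmissible. Call a step \emph{faulty} if $j$ is inadmissible or $|j-i|>M\sqrt\lambda$. Only a faulty step can kill a particle, and it kills at most one. By \eqref{eq:crude}, given the past, a step is faulty with probability at most $Ce^{-\sqrt\lambda}$. In particular, for $m\geq\lambda^{10}$, with overwhelming probability,
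\begin{align}\label{eq:faults}
\text{at most $m/\lambda^3$ of the next $m$ steps are faulty.}
\end{align}

\begin{lemma}\label{lem:seed}
Let $J=\lceil\lambda^{2/3}\rceil$. Start with one particle, with a track of length one, on each of $J$ consecutive free rows that include row $i$. With overwhelming probability, after $O(\log\lambda)$ generations, at least $\lambda^{10}$ living particles have positions in one unit interval, which is within $\lambda^{0.7}$ of $i/M$. If $b\geq\lambda^{0.9}$, this interval can be taken inside $[\log\lambda,b-\log\lambda]$.
\end{lemma}

\begin{proof}
Run $1+\lceil13\log\lambda\rceil$ generations. They contain $\lambda^{O(1)}$ steps, so the probability that at least $J/3$ steps are faulty is at most $(\lambda^{O(1)}e^{-\sqrt\lambda})^{J/3}\leq e^{-\lambda^{7/6}/4}$. A faulty step affects the descendants of at most two initial particles. With overwhelming probability, some initial particle is therefore unaffected. It has at least $\lambda^{14}$ living descendants, all within $\lambda^{0.6}$ of $i/M$, so some unit interval contains $\lambda^{13}$ of them.

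For the last claim, keep only these particles. Choose a unit interval $I\subset[\log\lambda,b-\log\lambda]$ within $\log\lambda+1$ of them, and run one more generation. By \eqref{eq:crude}, each step finds a line in the middle half of $I$ with conditional probability at least $c/\lambda$. Chernoff's bound and \eqref{eq:faults} leave at least $c\lambda^{12}$ living particles in $I$.
\end{proof}

\begin{lemma}\label{lem:leg}
Fix $s_0>0$ and $0<h<h(s_0)$. There is a constant $\ell$ with the following property. Let $|s|\leq s_0$, and let $I$ and $I+\ell s$ be unit intervals inside $[\log\lambda,b-\log\lambda]$. Suppose that there are $m\in[\lambda^{10},M^{0.8}]$ living particles, all in $I$. Then, with overwhelming probability, $\ell$ generations later there are at least $e^{\ell h}m$ living particles in $I+\ell s$.
\end{lemma}

\begin{proof}
Start the ideal walk from any $y\in I$. The expected number of members of generation $\ell$ in the middle half of $I+\ell s$ is $3^\ell$ times the probability that a random walk from $y$ is there after $\ell$ steps. The steps of this walk are $0$ with probability $1/3$ and logistic otherwise, and its rate function is $\log3-h(\cdot)$. Fix $\eta>0$. By Cram\'er's theorem, for large $\ell$, the first $\ell-1$ steps sum to within $2\eta\ell$ of $\ell s$ with probability at least $3^{-\ell}e^{\ell(h(s_0)-\eta)}$. This is uniform over $|s|\leq s_0$, because it suffices to consider finitely many values of $s$. The last step then reaches the target with probability at least $ce^{-2\eta\ell}$. Taking $\eta$ small and $\ell$ large, the expected number is at least $2e^{\ell h}$.

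Now couple each step of the exploration with a fresh copy of $\xi$. Say that the step fails unless it is not faulty, $j=i+\lfloor M\xi\rceil$ and $|\xi|\leq(\log\lambda)/(4\ell)$. After a failure, discard all descendants of the one or two initial particles concerned. All remaining particles stay at least $(\log\lambda)/2$ away from $0$ and $b$. By \eqref{eq:bulk}, the coupling can therefore be chosen so that each step fails with conditional probability $o(1)$. With overwhelming probability there are $o(m)$ failures, and they remove $o(m)$ members of generation $\ell$.

Up to these removals, and up to errors of $2\ell/M$ in the positions, the exploration agrees with $m$ independent ideal walks. Each of these contributes at most $3^\ell$, so Hoeffding's inequality completes the proof.
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Proposition~\ref{prop:shortUpper}]
We may assume that $\varepsilon<1$. Let $d=(1+\varepsilon)D(x,1)\lambda$ and $m=\lfloor M^{1/2+\varepsilon/4}\rfloor$. As $\varepsilon$ is arbitrary, it is enough to prove that $\dist(i,i')\leq d+o(\lambda)$. Let $z=(i+i')/(2M)$. We first show that an exploration started as in Lemma~\ref{lem:seed} produces, with overwhelming probability, $m$ living particles within $o(\lambda)$ of $z$ after $d/2+o(\lambda)$ generations.

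If $b<\lambda^{0.9}$, then all positions are within $o(\lambda)$ of $z$. After applying Lemma~\ref{lem:seed}, we run $\lceil d/2\rceil$ generations, keeping at most $m$ particles after each. By \eqref{eq:faults}, each of them multiplies the population by $3-o(1)$. Since $d\geq(1+\varepsilon)\lambda/\log3$, we end with $m$ particles.

If $b\geq\lambda^{0.9}$, let $s_0=x\lambda/d$, which is a constant. For all $\theta$ we have $d\Lambda(\theta)\geq(1+\varepsilon)(\theta x+1)\lambda$, so $dh(s_0)\geq(1+\varepsilon)\lambda$. We may therefore take $h=(1+\varepsilon/2)\lambda/d$ in Lemma~\ref{lem:leg}. Starting from the interval given by Lemma~\ref{lem:seed}, apply Lemma~\ref{lem:leg} $\lceil d/(2\ell)\rceil$ times. Each time, move the interval as close to $z$ as that lemma permits, and keep at most $m$ particles. The interval can travel a distance $s_0d/2=x\lambda/2$, so it ends within $o(\lambda)$ of $z$. Since $e^{hd/2}\geq m$, it ends with $m$ particles. In both cases we have revealed $O(\lambda m)=o(M^{0.9})$ points.

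Run one further generation. A step that is not faulty produces both a row particle and a column particle. By \eqref{eq:faults}, we obtain a set $U$ of free lines, containing $m/2$ rows and $m/2$ columns, with positions within $o(\lambda)$ of $z$. The points on these lines, and all points revealed so far, are within distance $d/2+o(\lambda)$ of the point on row $i$.

Now discard all particles. If one of the $J$ starting rows around $i'$ is no longer free, then $\dist(i,i')\leq d/2+o(\lambda)$. Otherwise, repeat the construction from $i'$, and then process the resulting $m$ particles. If this second exploration ever reveals a point on a line of $U$, then $\dist(i,i')\leq d+o(\lambda)$. As long as it has not, \eqref{eq:crude} shows that each step of the last generation does so with conditional probability at least $mM^{-1-o(1)}$. There are at least $m/2$ such steps, so they all miss $U$ with probability at most $\exp(-M^{\varepsilon/2-o(1)})$.
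\end{proof}

\section{Long distances}\label{sec:long}

In this section we observe the ideal walk from a frame that moves at speed $s$, so that an individual at $x$ has children at $x-s$, $x+\xi-s$ and $x+\xi-s$. The expected sum of a function $F$ over these children is
\begin{align*}
\cT_sF(x)=F(x-s)+2\E F(x+\xi-s)\,.
\end{align*}
We need two facts about this operator, both proved in Appendix~\ref{app:strip}.

\begin{lemma}\label{lem:super}
There is a constant $A>0$ such that the following holds for large $L$. Let $s=s_L+L^{-3}$, $L'=L-2A$ and $m=\lceil L^5\rceil$. Start the ideal walk at $x\geq0$, and stop each line of descent when it is first outside $[0,L']$ or has made $m$ steps. The expected number of lines that are stopped at a non-negative position is at most $C(1+x)e^{\gamma(x-L)}$.
\end{lemma}

\begin{lemma}\label{lem:sub}
Let $K$ be large, $L\geq20K$ and $s=s_L$. There is a function $g:\R\to[0,1/10]$ that vanishes outside $[0,L]$ and satisfies, for $x\in[0,L]$,
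\begin{align}
g(x)&\asymp\big(1+\min(x,L-x)\big)e^{\gamma(x-L)}\,,\label{eq:gsize}\\
\cT_sg(x)&\geq\big(1+cL^{-3}+cK^{-3}\one_{x\leq10K}\big)g(x)+10\big(g(x)^2+\cT_s(g^2)(x)\big)\,.\label{eq:gsub}
\end{align}
\end{lemma}

\subsection{Lower bound}\label{sec:longLower}

\begin{proof}[Proof of Proposition~\ref{prop:longLower}]
Take $s$, $L'$ and $m$ as in Lemma~\ref{lem:super}. Call a lineage \emph{interior} if all its positions lie in $[\lambda,b-\lambda]$. By \eqref{eq:crude}, with high probability no point has one line at position at most $\lambda$ and the other beyond $4\lambda$, and similarly at the other end. On this event, consider the lineage of a shortest path from row $1$ to row $n$. End it at its first particle beyond $b-5\lambda$, and start it at the last earlier particle below $5\lambda$. We obtain an interior lineage $p_0,\ldots,p_d$ with $d\leq\diam(P_{n,q})$. Writing $X_r$ for the position of $p_r$ minus $sr$, we have
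\begin{align}\label{eq:netgain}
X_d-X_0\geq b-10\lambda-s\diam(P_{n,q})\,.
\end{align}

Call $r$ a \emph{ladder time} if $X_{r'}\geq X_r$ for all $r'\in[r,d]$ and $X_d\geq X_r+L$. The sequence $\underline X_r=\min_{r\leq r'\leq d}X_{r'}$ is non-decreasing. It increases from $r$ to $r+1$ only if $\underline X_r=X_r$, and then by at most $X_{r+1}-X_r$. Following it until it first exceeds $X_d-L$ shows that
\begin{align}\label{eq:ladder}
X_d-X_0\leq L+\sum_{\text{ladder times }r}(X_{r+1}-X_r)\,.
\end{align}

To bound this sum, give each particle an independent uniform variable $U\in[-\frac12,\frac12]$. Along any lineage, define \emph{nominal positions} $y_0=1,y_1,y_2,\ldots$ as follows. A move to a straight child adds $-s$. A move from a particle on line $i$ to a crossing child adds $(j-i+U)/M-s$, where $j$ is the other coordinate of the point on line $i$ and $U$ belongs to the parent. These increments are within $2/M$ of the true ones, so the total error over $m+1$ steps is less than one.

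For a particle $p$, consider the interior lineages from $p$ for which $y_1\geq0$ and the sequence $y_1,y_2,\ldots$ ends at the time prescribed by the stopping rule of Lemma~\ref{lem:super}, at a non-negative position. Let $Q(p)$ be the sum of $y_1$ over these lineages. If $r$ is a ladder time, then the nominal positions of $p_r,p_{r+1},\ldots$ are non-negative during the first $m+1$ steps, and they exceed $L'$ at $p_d$ if that particle is reached in this time. Some initial segment is thus counted in $Q(p_r)$, which gives $X_{r+1}-X_r\leq Q(p_r)$.

By \eqref{eq:bulk}, at each step of such a lineage, $(j-i+U)/M$ has conditional density at most $(1+O(M^{-1/2}))\psi$ on the values for which a crossing child is interior. Since $(1+O(M^{-1/2}))^{m+1}\leq2$, we can bound $\E Q(p)$ by twice the corresponding expectation for the ideal walk. Lemma~\ref{lem:super} and the inequality $\gamma<1$ give
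\begin{align*}
\E Q(p)\leq Ce^{-\gamma L}\,\E\left[(2+|\xi|)^2e^{\gamma|\xi|}\right]\leq\frac{C}{M\lambda^3}\,.
\end{align*}
There are $4n$ particles, so $\E\sum_pQ(p)\leq Cb/\lambda^3$. The proposition follows from \eqref{eq:netgain}, \eqref{eq:ladder} and Markov's inequality.
\end{proof}

\subsection{A travelling front}\label{sec:front}

\begin{proof}[Proof of Proposition~\ref{prop:front}]
We run the exploration of Section~\ref{sec:explore} in a strip that moves at speed $s$; note that $s>1$. During generation $t\in\{0,\ldots,T-1\}$, the \emph{relative position} of a line is its position minus $x_0+st$. Each particle also carries a nominal position in $[0,L]$, which is within $2T/M=o(1)$ of its relative position in the generation in which it is due to be processed. A particle at nominal position $x$ has a track of length $\lfloor x\rfloor+1$. We write $\cF$ for the history of the exploration up to the current step.

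To process a particle on line $i$ at nominal position $x$, we couple the revealed index $j$ with a variable $\xi$ that is logistic given $\cF$. We use a maximal coupling of $j$ and $i+\lfloor M\xi\rceil$, and then sample $\xi$ given its rounded value. The straight child gets nominal position $x-s$. The crossing children get nominal position $x+\xi-s$, and are kept only if $j$ is admissible and equal to $i+\lfloor M\xi\rceil$. Any child with nominal position outside $[0,L]$ is discarded. From any generation onwards, the nominal positions are then contained in independent ideal walks killed outside $[0,L]$: to see this, give independent copies of $\xi$ to the individuals that are never processed.

We also attach a weight $w_p$ to each living particle $p$, to pay for the risk that it is killed. Let
\begin{align*}
H(y)=\lambda^{-40}+K^{-4}\one_{y\leq5K}\qquad\text{and}\qquad\rho(x,y)=\frac{\sqrt K(1+y)e^{-|x-y|}}{M}\,.
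\end{align*}
A particle created at nominal position $y$ has weight $1-H(y)\geq1/2$. Each time another particle, at $x$, is processed, this weight increases by $2\rho(x,y)$. With $g$ as in Lemma~\ref{lem:sub} and $x_p$ the nominal position of $p$, set
\begin{align*}
V=\sum_{p\text{ living}}w_p\,g(x_p)\,.
\end{align*}
We start with row particles whose relative and nominal positions agree and lie in $[L/2,L/2+1]$, in such number that $V\in[K,K+1]$. By \eqref{eq:gsize} this takes $M^{1/2+o(1)}$ particles, so their tracks can be chosen disjoint. At the end of each generation, if $V>K+1$, we discard particles until $V\in[K,K+1]$.

Finally, let $\cE$ be the event that, for every integer $a$ with $a/M\in[x_0-\lambda,x_0+sT+L]$, at most $\lambda^{-50}M$ points have one coordinate at most $a$ and the other above $a+KM$. By \eqref{eq:crude}, the mean number of such points is $O(e^{-K}M)=O(\lambda^{-100}M)$. So \eqref{eq:subg} and a union bound give $\p(\cE^c)\leq e^{-\sqrt M}$. We abort the exploration, and freeze $V$, as soon as
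\begin{enumerate}
\item[(a)] $\p(\cE^c\mid\cF)>e^{-M^{1/4}}$, or
\item[(b)] a generation starts with more than $K^{-6}M$ particles.
\end{enumerate}
By Doob's maximal inequality, (a) occurs with probability at most $e^{M^{1/4}-\sqrt M}$. In Steps 1 to 3 we work before the exploration is aborted.

\medskip\noindent\textbf{Step 1: few revealed points are near the strip.}
At the start of each generation we have $V\leq K+1$, so \eqref{eq:gsize} gives
\begin{align}\label{eq:mass}
\sum_p\big(1+\min(x_p,L-x_p)\big)e^{\gamma x_p}\leq CKe^{\gamma L}=CK^{-10}\lambda^3M\,.
\end{align}
As $e^{\gamma K}=\lambda^{100}$, each generation starts with at most $\lambda^{-97}M$ particles at nominal positions $K$ or more. We deduce that
\begin{align}
&\text{at most $2\lambda^{-50}M$ revealed points lie on a line of relative position above $3K$,}\label{eq:ahead}\\
&\text{at most $CK^{-5}M$ revealed points lie on a line of relative position above $-2K$.}\label{eq:behind}
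\end{align}
Indeed, the revealed points obey the bounds in $\cE$, since this event has positive conditional probability. With at most $\lambda^{-50}M$ exceptions, a point counted in \eqref{eq:ahead} was therefore revealed by a particle whose line now has relative position above $2K-1$. That particle had nominal position at least $K$, and there have been at most $T\lambda^{-97}M$ such particles. Similarly, with at most $\lambda^{-50}M$ exceptions, a point counted in \eqref{eq:behind} was revealed either by such a particle or during the last $5K$ generations. By (b), these generations reveal at most $5K^{-5}M$ points.

A particle at $y$ is alive during at most two generations, so its weight increases in total by at most
\begin{align*}
4\sqrt K(1+y)\big(K^{-6}e^{-\max(y-K,0)}+\lambda^{-97}\big)\leq H(y)\,.
\end{align*}
Hence all weights are at most one.

\medskip\noindent\textbf{Step 2: the law of one step.}
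Consider the processing of a particle at nominal position $x$. We take it to be on a row $i$; for a column, exchange the roles of rows and columns. Far more than $M$ points may have been revealed, so we first remove those behind the strip. Let $a$ be the last row with relative position at most $-2K$, and condition further on $\sigma(1),\ldots,\sigma(a)$. The other entries form a Mallows permutation of $[n-a]$, conditioned by \eqref{eq:behind} on at most $CK^{-5}M$ points.

By (a), outside an event of conditional probability at most $e^{-M^{1/4}}$, the first $a$ rows occupy at most $\lambda^{-50}M$ columns beyond $a+KM$. An unoccupied column $j>a+KM$ then has index $j-a+O(\lambda^{-50}M)$ in the smaller permutation. We apply Corollary~\ref{cor:kernel} to that permutation and average over the first $a$ rows. For free columns $j$ with relative position in $[-1,L+s+1]$, we obtain
\begin{align}\label{eq:local}
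\big(1-CK^{-5}-\delta(j)\big)\,\p\big(\lfloor M\xi\rceil=j-i\big)\leq\p\big(\sigma(i)=j\,\big|\,\cF\big)\leq\frac CMe^{-|i-j|/M}\,.
\end{align}
Here $\delta(j)$ is the conditional probability that one of the first $a$ rows occupies column $j$, so $\sum_j\delta(j)\leq2\lambda^{-50}M$. If $x>10K$ and $j$ has relative position above $5K$, we can instead cut at relative position $3K$ and use \eqref{eq:ahead}. The lower bound in \eqref{eq:local} then holds with $\lambda^{-50}$ in place of $K^{-5}$, and with the same bound on $\sum_j\delta(j)$.

Let $X$ be the sum of $w_pg(x_p)$ over the children kept at this step. We claim that
\begin{align}\label{eq:EX}
\E[X\mid\cF]\geq\cT_sg(x)-C\big(\lambda^{-40}+K^{-4}\one_{x\leq10K}\big)g(x)\,.
\end{align}
By \eqref{eq:gsize}, $g(y)\leq C(1+|y-x|)e^{\gamma(y-x)}g(x)$ for all $y$. This has three consequences. First, $\cT_sg(x)\leq Cg(x)$. Second, each value of $\lfloor M\xi\rceil$ contributes at most $Cg(x)/M$ to $\cT_sg(x)$. Third, if $x>10K$, then children at $y\leq5K$ contribute at most $Ce^{-5K}g(x)$ in total, and may be ignored.

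It remains to count the inadmissible values of $j$. Among those that would give $y\leq5K$, each revealed point or track excludes $O(K)$ values. By \eqref{eq:behind} and (b), $O(K^{-4}M)$ values are excluded. Among those that would give $y>5K$, each revealed point or track excludes $O(\lambda)$ values. The points involved are counted in \eqref{eq:ahead}. The tracks involved belong to particles that started the generation beyond $K$, or to children created when one of those points was revealed. So $O(\lambda^{-49}M)$ values are excluded. Together with \eqref{eq:local} and the definition of $H$, these counts prove \eqref{eq:EX}.

Let $Y=g(x_p)$ if a particle $p$ is killed at this step, and $Y=0$ otherwise. The track of $p$ has at most $1+x_p$ lines, so the upper bound in \eqref{eq:local} gives
\begin{align}\label{eq:EY}
\E[Y\mid\cF]\leq\Pi:=\sum_p\rho(x,x_p)g(x_p)\,,
\end{align}
where the sum is over the other living particles.

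\medskip\noindent\textbf{Step 3: survival.}
Since weights are at most one, the step changes $V$ by at least $2\Pi-Z$, where $Z=g(x)-X+Y$. We have $|Z|\leq1$, $3Y^2\leq Y$ and $\E[X^2\mid\cF]\leq3\cT_s(g^2)(x)$. Using $e^Z\leq1+Z+Z^2$ and \eqref{eq:EY}, we get
\begin{align*}
\E\big[e^Z\,\big|\,\cF\big]\leq1+g(x)-\E[X\mid\cF]+3g(x)^2+9\cT_s(g^2)(x)+2\Pi\leq1+2\Pi\leq e^{2\Pi}\,.
\end{align*}
The second inequality holds because the loss in \eqref{eq:EX} is smaller than the gain in \eqref{eq:gsub}. Thus no step increases the expectation of $e^{-V}$. Discarding particles at the end of a generation increases $e^{-V}$ by at most $e^{-K}$. The final value of $V$ therefore satisfies
\begin{align*}
\p(V=0)\leq\E e^{-V}\leq(T+1)e^{-K}=O(\lambda^{-10})\,.
\end{align*}

\medskip\noindent\textbf{Step 4: the size of the population.}
We now bound the probability of (b). Let $\mu_r(x)$ be the expected size of generation $r$ of the ideal walk started at $x$ and killed outside $[0,L]$, and let $u=\lfloor\lambda^2/K^2\rfloor$. Let $(W_r)$ be the random walk from $0$ whose step satisfies
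\begin{align*}
\E F(W_1)=e^{-\Lambda(\gamma)}\big(F(-v)+2\E\big[e^{\gamma\xi}F(\xi-v)\big]\big)\,.
\end{align*}
It is centred, since $\Lambda'(\gamma)=v$, and it has an exponential moment. For $r\leq u$ we have $0\leq(v-s)r\leq1$, so a change of measure along each line of descent gives
\begin{align}\label{eq:manytoone}
\mu_r(x)\leq Ce^{\gamma x}\,\E\Big[e^{-\gamma(x+W_r)}\,;\ \min_{l\leq r}(x+W_l)\geq-1\Big]\,.
\end{align}
We use the following ballot estimate \cite[Lemma A.1]{AS}, valid for a centred random walk with finite positive variance: for $x,y\geq0$ and $r\geq1$,
\begin{align*}
\p\Big(\min_{l\leq r}(x+W_l)\geq0,\ x+W_r\in[y,y+1]\Big)\leq C(1+x)(1+y)r^{-3/2}\,.
\end{align*}
Summing over $y$ in \eqref{eq:manytoone} yields $\mu_u(x)\leq C(1+x)e^{\gamma x}u^{-3/2}$. For $x\geq L/2$ and $r\leq u$, Chernoff's bound gives instead
\begin{align*}
\mu_r(x)\leq Ce^{\gamma x}\big(e^{-\gamma L/4}+\p(W_r\leq-L/4)\big)\leq e^{\gamma x-cK^2}\,.
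\end{align*}
Since also $\mu_r(x)\leq Ce^{\gamma L/2}$ for $x\leq L/2$, the supremum $\mu^*$ of $\mu_r(x)$ over $r\leq u$ and $x\in[0,L]$ is at most $Me^{-cK^2}$.

Fix $t\leq T$ and condition on the history up to the start of generation $\max(t-u,0)$. The number of particles that start generation $t$ is at most the size $\mathcal N$ of the corresponding generation of the killed ideal walks. Recall that all particles of generation $0$ lie at or above $L/2$. Whether $t\geq u$ or $t<u$, the above bounds and \eqref{eq:mass} therefore give
\begin{align*}
\E\mathcal N\leq CK^{-10}\lambda^3M\big(u^{-3/2}+e^{-cK^2}\big)\leq CK^{-7}M\,.
\end{align*}
To bound the variance, reveal the ideal walks one generation at a time. In each generation, the new conditional mean of $\mathcal N$ is a sum of conditionally independent terms, one for each parent, with values in $[0,3\mu^*]$. Hence $\operatorname{Var}\mathcal N\leq3u\mu^*\E\mathcal N$, and Chebyshev's inequality gives $\p(\mathcal N>K^{-6}M)\leq e^{-cK^2}$. By a union bound over $t$, (b) has probability $O(\lambda^{-10})$.

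\medskip
In conclusion, with probability $1-O(\lambda^{-10})$ the exploration is not aborted and some particle is living after $T$ generations. The point on its line is within distance $T$ of the point on one of the initial rows. This line has position within $L+1$ of $x_0+sT$. By \eqref{eq:crude}, outside an event of probability $O(\lambda M^{-2})$, every point on such a line has coordinates that differ by at most $3\lambda M$. The row of our point then has position within $C\lambda$ of $x_0+sT$.
\end{proof}

\subsection{Asymptotics of the diameter}\label{sec:conclusion}

We first chain together the bounds of Proposition~\ref{prop:shortUpper}. Fix $x,\varepsilon>0$ and cover $[n]$ by intervals of length $\lfloor x\lambda M\rfloor$, the last possibly shorter, such that consecutive intervals share an endpoint. Call an interval \emph{bad} if two of its rows violate the bound of that proposition. Let $B$ be the total length of the bad intervals, and $B(i,i')$ that of the bad intervals meeting $[i,i']$. A union bound within each interval gives $\E B=O(nM^{-10})=O(bM^{-9})$. We can cross a bad interval one row at a time, so for all $i<i'$,
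\begin{align}\label{eq:chain}
\dist(i,i')\leq(1+\varepsilon)D(x,1)\lambda\left(2+\frac{i'-i}{\lfloor x\lambda M\rfloor}\right)+B(i,i')\,.
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
We have $\log n=\lambda+\log b$ and $n(1-q)=b+O(1+\beta b)$. The function $D$ is Lipschitz and $D(b,\lambda)\asymp b+\lambda$, so $D(n(1-q),\log n)\sim D(b,\lambda)=D(b/\lambda,1)\lambda$. By passing to subsequences, we may assume that $b/\lambda$ has a limit in $[0,\infty]$.

If the limit is finite, then the lower bound is Proposition~\ref{prop:shortLower}. Since $n\leq M^2$, the upper bound follows from Proposition~\ref{prop:shortUpper}, with $x$ slightly larger than the limit, and a union bound over pairs of rows.

If the limit is infinite, then $D(b,\lambda)\sim b/v$, and the lower bound follows from Proposition~\ref{prop:longLower}. By \eqref{eq:chain}, the diameter is at most $(1+2\varepsilon)bD(x,1)/x$ with high probability. As $D(x,1)/x\to1/v$ when $x\to\infty$, this gives the upper bound.
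\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
The hypotheses imply that $M=1/\beta$, $b\geq\lambda^7$, $b=(1+O(1/M))n(1-q)$ and $\lambda=\lambda_n+O(1/M)$. By \eqref{eq:sL}, the values of $L$ in Propositions~\ref{prop:longLower} and~\ref{prop:front} both satisfy
\begin{align*}
s_L=v-\frac{\chi}{\lambda^2}+\frac{6\chi\log\lambda}{\lambda^3}+O\left(\frac{\log\log\lambda}{\lambda^3}\right).
\end{align*}
Proposition~\ref{prop:longLower} thus gives the required upper bound on $b/\diam(P_{n,q})$.

For the other direction, take $s$ and $T$ from Proposition~\ref{prop:front}, and use \eqref{eq:chain} with $x=\varepsilon=1$. Consider the rows $i_k=\lfloor ksTM\rfloor$ for $1\leq k\leq b/(sT)$. For all but $O(1)$ values of $k$, Proposition~\ref{prop:front} applies with $x_0=ksT$. Apart from the contribution of bad intervals, $\dist(i_k,i_{k+1})$ is at most $T+C\lambda$ when the event in that proposition occurs, and at most $C\lambda^4$ in any case. Each bad interval contributes a bounded number of times. Moreover, every row is within distance $C\lambda^4+B$ of some $i_k$. If $R$ is the number of $k$ for which the event fails, then
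\begin{align*}
\diam(P_{n,q})\leq\frac{b}{sT}(T+C\lambda)+C\lambda^4(1+R)+CB\,.
\end{align*}
Since $\E R=O(b\lambda^{-14})$ and $\lambda^4\leq b\lambda^{-3}$, the right side is $(1+O(\lambda^{-3}))b/s$ with high probability.
\end{proof}

We close by recalling why the diameter is linear when $q\leq q_0<1$, as shown in \cite{EMPS}. Let $G_1,G_2,\ldots$ be independent with $\p(G_k>l)=q^l$ for $l\geq0$, and let $f(k)$ be the $G_k$-th smallest positive integer outside $\{f(1),\ldots,f(k-1)\}$. The relative order of $f(1),\ldots,f(n)$ is a Mallows permutation. The sequence $Y_k=\max_{l\leq k}f(l)-k$ satisfies $Y_k=\max(Y_{k-1},G_k)-1$ and is a positive recurrent Markov chain \cite[Sections 2 and 4]{BB}. If $Y_{k-1}=Y_k=0$, then every path from row $1$ to row $n$ passes through the point $(k,k)$. The number of such $k\leq n$ is stochastically decreasing in $q$, and for $q=q_0$ it grows linearly by the ergodic theorem.

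\section{Further questions}

Our results leave several questions about $P_{n,q}$ unanswered.
\begin{itemize}
\item We expect the error in Theorem~\ref{thm:third} to be of order $\lambda_n^{-3}$. The proof of Proposition~\ref{prop:longLower} gives this in probability on one side. On the other side, the factor $\log\log\lambda_n$ comes from the term $11\log K$ in Proposition~\ref{prop:front}. Does the coefficient of $\lambda_n^{-3}$ converge?
\item What are the fluctuations of the diameter? The theory of \cite{BDMM} and the results of \cite{Mai} suggest a non-Gaussian limit when $n(1-q)$ has order $(\log n)^3$, and a Gaussian limit for larger values of $n(1-q)$.
\item Theorem~\ref{thm:width} gives the treewidth only up to a constant factor. For fixed $q$, does $\tw(P_{n,q})/\sqrt{\log n}$ converge in probability?
\item Corollary~\ref{cor:kernel} also describes the environment seen by a random walk on $P_{n,q}$. It is natural to ask whether the mixing time has order $(n(1-q))^2+\log n$, and for which $q$ there is cutoff.
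\end{itemize}

\appendix

\section{The ideal walk in a strip}\label{app:strip}

Here we define $s_L$ and prove Lemmas~\ref{lem:super} and~\ref{lem:sub}. The function $\Lambda$ extends analytically to a complex neighbourhood of $(0,1)$, and for $z$ in that neighbourhood, $\cT_s$ multiplies $x\mapsto e^{zx}$ by $e^{\Lambda(z)-sz}$. For $s\in[1,v+1]$, the crossing children of an individual at $x$ have density
\begin{align}\label{eq:density}
\psi(y-x+s)\asymp e^{-|y-x|}
\end{align}
at $y$.

\begin{lemma}\label{lem:root}
For large $L$, there are real numbers $\gamma_L=\gamma+O(L^{-2})$ and $s_L$ such that \eqref{eq:sL} holds and, for every $A$, the function $x\mapsto e^{\gamma_Lx}\sin(\pi(x+A)/L)$ is fixed by $\cT_{s_L}$.
\end{lemma}

\begin{proof}
Let $R(z)=\Lambda(z)/z$, so that $R(\gamma)=v$, $R'(\gamma)=0$ and $R''(\gamma)=\Lambda''(\gamma)/\gamma>0$. The function $\operatorname{Im}R(\theta+\mathrm i\omega)/\omega$ is real analytic in $(\theta,\omega^2)$, and equals $R'(\theta)$ at $\omega=0$. By the implicit function theorem, it vanishes at some $\theta=\gamma+O(\omega^2)$. At this point $R(\theta+\mathrm i\omega)$ is real, and equal to $v-R''(\gamma)\omega^2/2+O(\omega^4)$. For $\omega=\pi/L$, call these two numbers $\gamma_L$ and $s_L$. Then $\cT_{s_L}$ fixes $e^{(\gamma_L+\mathrm i\omega)(x+A)}$, and we take imaginary parts.
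\end{proof}

Note that $e^{\gamma_Lx}\asymp e^{\gamma x}$ for $|x|\leq2L$.

\begin{proof}[Proof of Lemma~\ref{lem:super}]
For $x>L'$ there is a single stopped line and the bound is clear, so let $x\in[0,L']$. Set $f(y)=Le^{\gamma_Ly}\sin(\pi(y+A)/L)$. On $[-1,L']$ we have $f'/f\geq\gamma_L-1/A\geq\gamma/2$ if $A$ is large. Hence
\begin{align*}
\cT_sf(x)=f(x-L^{-3})\leq(1-cL^{-3})f(x)\,.
\end{align*}
We next estimate the contribution of the children outside $[0,L']$, with constants that do not depend on $A$.

The function $f$ is non-negative on $[-A,0]$ and at least $cA$ on $[-1,0]$, and $|f(y)|\leq\pi|y+A|$ for $y<-A$. The straight child lies above $-A$. So \eqref{eq:density} gives
\begin{align*}
\cT_s(f\one_{(-\infty,0)})(x)\geq e^{-x}\big(cA-Ce^{-A}\big)\,.
\end{align*}
Similarly, $f$ is non-negative on $[L',L'+A]$ and at least $cAe^{\gamma L'}$ on $[L',L'+1]$, and $|f(y)|\leq\pi(y-L'-A)e^{\gamma_Ly}$ for $y>L'+A$. So
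\begin{align*}
\cT_s(f\one_{(L',\infty)})(x)\geq e^{x-L'}e^{\gamma L'}\big(cA-Ce^{-(1-\gamma_L)A}\big)\,.
\end{align*}
Fix $A$ so large that both brackets exceed one. Since $\cT_s\one_{(L',\infty)}(x)\leq Ce^{x-L'}$, we obtain
\begin{align*}
\cT_s(f\one_{[0,L']})(x)+ce^{\gamma L}\,\cT_s\one_{(L',\infty)}(x)\leq(1-cL^{-3})f(x)\,.
\end{align*}
Iterate this inequality $m$ times. The expected number of lines stopped above $L'$ is at most $Ce^{-\gamma L}f(x)$. As $f\geq c$ on $[0,L']$, the expected number that remain in $[0,L']$ for $m$ steps is at most $Ce^{-cL^2}f(x)$. The lemma follows, because $f(x)\leq C(1+x)e^{\gamma x}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
Fix $\gamma'$ with $\gamma<\gamma'<\min(1,2\gamma)$, and define on $\R$
\begin{align*}
F(y)=Le^{\gamma_Ly}\sin(\pi y/L)\qquad\text{and}\qquad E(y)=e^{\gamma y}+e^{(\gamma-1/K)y}+e^{\gamma L+\gamma'(y-L)}\,.
\end{align*}
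Let $x\in[0,L]$ and $O=\R\setminus[0,L]$. The function $F$ is non-positive on $[-L,0]\cup[L,2L]$, at most $-c$ on $[-2,-1]$, and at most $-ce^{\gamma L}$ on $[L+1,L+2]$. Everywhere, $|F(y)|\leq Le^{\gamma_Ly}$. The function $E$ is at most $3$ for $y<0$, and at most $3e^{\gamma L+\gamma'(y-L)}$ for $y>L$. By \eqref{eq:density}, for large $L$,
\begin{align*}
\cT_s(F\one_O)(x)\leq-c\big(e^{-x}+e^{\gamma L+x-L}\big)\qquad\text{and}\qquad\cT_s(E\one_O)(x)\leq C\big(e^{-x}+e^{\gamma L+x-L}\big)\,.
\end{align*}
We can therefore fix a small constant $a>0$ such that $\cT_s((F+aE)\one_O)\leq0$ on $[0,L]$. Let $G=(F+aE)\one_{[0,L]}$. Since $\cT_sF=F$, we have $\cT_sG-G\geq a(\cT_sE-E)$ on $[0,L]$. Also, $G(x)\asymp(1+\min(x,L-x))e^{\gamma x}$.

For $\theta\in[\gamma/2,\gamma']$ we have $\Lambda(\theta)-s\theta\geq c(\theta-\gamma)^2+cL^{-2}$. Applying this to the three terms of $E$ gives
\begin{align*}
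\cT_sG(x)-G(x)&\geq cL^{-2}e^{\gamma x}+cK^{-2}e^{(\gamma-1/K)x}+ce^{\gamma L+\gamma'(x-L)}\\
&\geq c\big(L^{-3}+K^{-3}\one_{x\leq10K}\big)G(x)+ce^{\gamma L+\gamma'(x-L)}\,.
\end{align*}
Finally, let $g=\eta e^{-\gamma L}G$ for a small constant $\eta>0$. Then \eqref{eq:gsize} holds and $g\leq1/10$. Because $\gamma'<2\gamma$, we have $g(y)^2\leq C\eta^2e^{\gamma'(y-L)}$ for all $y$, and so $g(x)^2+\cT_s(g^2)(x)\leq C\eta^2e^{\gamma'(x-L)}$. The last term of the preceding display contributes $c\eta e^{\gamma'(x-L)}$ to $\cT_sg(x)-g(x)$. For small $\eta$, this proves \eqref{eq:gsub}.
\end{proof}

\end{document}
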